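# Finitary five-colourings of the Poisson–Voronoi map with nearly optimal locality

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $P$ be a unit-intensity Poisson process in $\mathbb R^2$. Let $G$ be its Delaunay graph, in which two points are adjacent when their Voronoi cells meet. A *$q$-colouring scheme* is a measurable function of $P$ that almost surely gives a proper colouring of $G$ with colours $1,\dots,q$. No extra randomness is used.

Write $X$ for the colour of the cell containing the origin, $B_r$ for the open disc of radius $r$ about the origin, and $\mathcal F_r=\sigma(P\cap B_r)$. The probability that $X$ is *not determined within distance $r$* is
$$
u(r)=\inf\{\mathbb P(E^c): E\in\mathcal F_r,\ X\text{ agrees a.s. on }E\text{ with an }\mathcal F_r\text{-measurable variable}\}.
$$
A scheme is *finitary* if $u(r)\to0$.

**Previous results.**

- Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled [1] constructed an isometry-equivariant scheme with six colours and $u(r)\le Ce^{-cr}$. They suggested a route to five colours, conditional on an unproved statement about the 5-core of $G$. They also noted that six colours suffice in the hyperbolic plane at high intensity.
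- Timár [2] reduced the number of colours in $\mathbb R^2$ to five.
- Hsu, Sium and Thornton [3] proved that every locally finite, hyperfinite, probability-measure-preserving planar graph has a measurable five-colouring.

Both five-colour theorems use an infinite hierarchy of nested cycles, and neither gives a finitary scheme or a rate. To my knowledge, the best finitary result has remained that of [1].

**New results.** The first theorem improves [1] in both the number of colours and the tail. It improves [2, 3], for this map, by making the five-colouring finitary.

**Theorem 1.** *For every $\delta>0$ there is an isometry-equivariant five-colouring scheme with the following properties.*

*(a) It is finitary, and there are $C,c>0$ such that*
$$u(r)\le C\exp(-c\,r^2/\log r)\qquad(r\ge2).$$

*(b) The fifth colour is rare: $\mathbb P(X=5)<\delta$, and the points of colour 5 have intensity less than $\delta$.*

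The second theorem shows that this tail is nearly optimal, however many colours are allowed. Let $\log^* r$ be the number of times $\log_2$ must be applied to $r$ to obtain a number at most 1.

**Theorem 2.** *Consider any translation-equivariant scheme with $q<\infty$ colours. For all $r\ge r_0(q)$ and every measurable function $g$,*
$$\mathbb P\big(X\ne g(P\cap B_r)\big)\ge \exp(-20\,r^2/\log^* r).$$
*In particular, the same lower bound holds for $u(r)$.*

So for every $q\ge5$ the best possible decay of $u(r)$ is $\exp(-r^{2-o(1)})$, and a Gaussian tail $e^{-cr^2}$ is impossible.

Unlike the constructions in [2, 3], ours does not need amenability. It therefore also improves the hyperbolic bound from six colours to five.

**Theorem 3.** *For all sufficiently large $\lambda$, the Voronoi map of a Poisson process of intensity $\lambda$ in the hyperbolic plane has an isometry-equivariant five-colouring scheme.*

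I do not settle whether four colours suffice, nor do I close the gap between $\log r$ and $\log^*r$.

**Method and credit.** As in [1], we peel the graph and colour it in reverse order. In place of low-degree vertices we remove the deletable subgraphs of Postle [4], and we schedule their recolouring as in his distributed algorithm. Ties are broken by the method of Cole and Vishkin [5]. The resulting rule needs only $O(\log r)$ steps in $G$. For so few steps to cover distance $r$, an area of order $r^2/\log r$ must be empty. For Theorem 2 we plant a row of large cells and apply a Ramsey-type argument of Linial and Naor [6, 7]; see also [8]. The four colour theorem [9] is needed only for Theorem 1(b).

## 2. A local colouring rule for planar graphs

This section is deterministic. Let $G$ be any locally finite simple planar graph. Write $\Gamma(v,m)$ for the set of vertices within graph distance $m$ of $v$, and also for the subgraph they induce.

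### 2.1 Pockets

Given an integer $K$, a *pocket* of a graph $H$ is a nonempty vertex set $S$ such that:

- $H[S]$ is connected, $|S|\le K$, and $\deg_H v\le K$ for all $v\in S$;
- $H[S]$ can be properly coloured from any lists $\mathcal L(v)$ satisfying $|\mathcal L(v)|\ge 5-(\deg_Hv-\deg_{H[S]}v)$.

Whether $S$ is a pocket depends only on $H[S]$ and on the $H$-degrees of its vertices. Every proper partial five-colouring of $H-S$ extends to $S$.

**Postle's theorem** ([4, Theorem 2.7], for the sphere and girth at least 3). *There is an absolute integer $K\ge2$ such that every finite planar graph $F$ has at least $|V(F)|/(2K)$ pairwise disjoint pockets.*

In [4] these are called 5-deletable $K$-pockets. Fix this $K$ and put $\beta=(1-\frac1{2K})^{-1}>1$.

### 2.2 Peeling

The rule has integer parameters $T\ge0$ and $N\ge1$. Put $D=\max(K,N)$. The input is $G$, a set of *marked* vertices, and pairwise distinct *labels* $a_0(v)\in\{0,1\}^{\mathbb N}$.

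The labels order the vertices lexicographically. Whenever we choose among finitely many finite vertex sets, or among colourings of a finite set, we take the lexicographically first one in this order.

Let $G_0=G$. Obtain $G_{t+1}$ from $G_t$ by deleting every vertex that lies in a *block of time $t$*. The blocks of time $t$ are:

- for $t<T$, the pockets of $G_t$ all of whose vertices are marked;
- for $t=T$, the vertex sets of the components of $G_T$ with at most $N$ vertices;
- for $t>T$, all pockets of $G_t$.

Every block of time $t$ is connected and has at most $D$ vertices, each of $G_t$-degree at most $D$.

A vertex of $G_t$ that is not in $G_{t+1}$ has *level* $t$. A vertex that is never deleted has level $\infty$. For each $v$ of finite level $t$, choose a block $S_v\ni v$ of time $t$. All vertices of $S_v$ have level $t$.

The blocks of time $t$ containing $v$ are determined by the marked graph $G_t\cap\Gamma(v,D)$. Induction on $t$ gives:

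**(L)** The marked, labelled graph $\Gamma(v,Dn)$ determines whether $v$ has level less than $n$. If so, it also determines that level and $S_v$.

The next lemma says that a vertex can survive for long only if the graph grows exponentially around it.

**Lemma 4.** *Let $s\le t$ and $v\in G_t$. Suppose that for each $i$ with $s\le i<t$, every pocket of $G_i$ contained in $\Gamma(v,K(t-s))$ is a block of time $i$. Then*
$$|\Gamma(v,K(t-s))|\ge\beta^{t-s}.$$

*Proof.* Put $A_t=\{v\}$. For $i=t-1,\dots,s$, let $A_i$ be the set of vertices within $G_i$-distance $K$ of $A_{i+1}$. Then $A_i\subseteq V(G_i)\cap\Gamma(v,K(t-i))$.

Suppose a pocket $S$ of the finite planar graph $F=G_i[A_i]$ meets $A_{i+1}$. Every vertex of $S$ is within $G_i$-distance $K-1$ of $A_{i+1}$, so it has the same degree in $F$ as in $G_i$. Hence $S$ is a pocket of $G_i$, and it is deleted at time $i$. This contradicts $A_{i+1}\subseteq V(G_{i+1})$.

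Thus all pockets of $F$ avoid $A_{i+1}$. Postle's theorem gives $|A_i\setminus A_{i+1}|\ge|A_i|/(2K)$, that is, $|A_i|\ge\beta|A_{i+1}|$. ∎

### 2.3 A schedule

Define a graph $J$ on the vertices of finite level. Join two distinct vertices of the same level $t$ if $G$ has a path of at most $2D$ edges between them consisting of level-$t$ vertices. The maximum degree of $J$ is at most $\Delta=D^{2D+1}$. If distinct vertices $v,w$ of the same level are not $J$-adjacent, then $S_v$ and $S_w$ are disjoint and no edge of $G$ joins them.

We now colour $J$ properly with $\Delta+1$ colours. Enumerate the subsets of $\mathbb N=\{0,1,\dots\}$ of size at most $\Delta$ in order of their largest element, giving the empty set number 0. Any such subset of $\{0,\dots,2b-1\}$ then has number less than $(2b+1)^\Delta$.

Suppose $a$ assigns binary sequences to the vertices of $J$, with adjacent vertices receiving different sequences. Let $i(v,w)$ be the first index at which $a(v)$ and $a(w)$ differ. Let $a'(v)$ be the number of the set
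$$\{\,2i(v,w)+a(v)_{i(v,w)}:\ w\sim_Jv\,\}.$$
If $v\sim_Jw$ and $i=i(v,w)$, then $2i+a(v)_i$ belongs to the set of $v$ but not to that of $w$. So $a'(v)\neq a'(w)$.

Regard integers as binary sequences, least significant digit first, and put $a_1=a_0'$, $a_2=a_1'$ and $a_3=a_2'$.

Suppose the labels $a_0$ within $J$-distance 3 of $v$ differ pairwise in their first $b$ digits. Each step replaces the number $b$ of relevant digits by $\lceil\Delta\log_2(2b+1)\rceil$. Hence
$$a_3(v)=O\big((\log\log b)^\Delta\big)\qquad(b\to\infty),\tag{1}$$
with a constant depending only on $\Delta$.

By recursion on $a_3(v)$, let $\sigma(v)$ be the least positive integer not in
$$\{\sigma(w):w\sim_Jv,\ a_3(w)<a_3(v)\}.$$
Then $\sigma$ properly colours $J$ with $1,\dots,\Delta+1$. The recursion follows paths along which $a_3$ strictly decreases, so:

**(S)** The labelled $J$-ball of radius $a_3(v)+4$ about $v$ determines $\sigma(v)$.

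### 2.4 Colouring

For $n\ge1$, *run $n$* starts with every vertex uncoloured. It treats the levels $t=n-1,n-2,\dots,0$ in turn, and for each level it performs stages $j=1,\dots,\Delta+1$.

In stage $(t,j)$, every level-$t$ vertex $v$ with $\sigma(v)=j$ erases any colours on $S_v$. It then colours $S_v$ from $\{1,\dots,5\}$, properly and consistently with the coloured neighbours of $S_v$. If $t=T$, it uses only $\{1,\dots,4\}$.

This is always possible. At that moment every coloured vertex lies in $G_t$. If $t\ne T$, then $S_v$ is a pocket of $G_t$. If $t=T$, then $S_v$ is a whole component of $G_T$, and the four colour theorem applies. Blocks treated in the same stage are disjoint and non-adjacent, so they do not interfere.

Run $n$ therefore produces a proper colouring $c_n$ of the vertices of level less than $n$. No vertex of level $T$ receives colour 5. Put $M=(\Delta+1)D$.

**Proposition 5.** *Suppose $n>T$ and*
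$$|\Gamma(v,(M+K)n)|<\beta^{\,n-T-1}.\tag{2}$$
*Then all vertices of $\Gamma(v,Mn)$ have level less than $n$, and $c_{n'}(v)=c_n(v)$ for all $n'\ge n$.*

*If moreover $a_3\le A$ on $\Gamma(v,Mn)$, this colour is determined by the marked, labelled graph*
$$\Gamma\big(v,\ (M+D)n+2D(A+4)\big).$$

*Proof.* Suppose some $w\in\Gamma(v,Mn)$ lies in $G_n$. Lemma 4 with $s=T+1$ and $t=n$ gives $|\Gamma(w,Kn)|\ge\beta^{n-T-1}$, contradicting (2).

Consequently, when run $n'$ reaches level $n-1$, all of $\Gamma(v,Mn)$ is still uncoloured, just as at the start of run $n$. From then on the two runs perform the same $(\Delta+1)n$ stages. The state of a vertex after a stage depends only on the previous states within distance $D$. So the two runs give $v$ the same colour.

For the same reason, $c_n(v)$ is determined by the labelled graph $\Gamma(v,Mn)$ together with the levels, chosen blocks and values of $\sigma$ of its vertices. Each $J$-edge comes from a $G$-path of length at most $2D$, so the last assertion follows from (S) and (L). ∎

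Call the input *tame* if every vertex satisfies (2) for some $n>T$. For a tame input, $c=\lim_n c_n$ is a proper five-colouring of $G$, and it uses only four colours on level $T$. The rule commutes with isomorphisms of marked, labelled graphs.

## 3. Proof of Theorem 1

### 3.1 The scheme

Call an open disc *empty* if it contains no point of $P$. Two points are adjacent in $G$ exactly when both lie on the boundary of some empty disc.

Call $P$ *generic* if all Voronoi cells are bounded, no four points are cocircular, and no two distinct pairs of points have lengths differing by an integer. This holds almost surely. In that case $G$ is planar and locally finite, with minimum degree at least 3.

**Labels.** For $i=1,2$, let $e_i(v)$ be the unordered pair consisting of $v$ and its $i$-th nearest other point. Form $a_0(v)$ by interleaving the binary digits of the fractional parts of the lengths of $e_1(v)$ and $e_2(v)$. Since $e_1(v)\cap e_2(v)=\{v\}$,
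$$v\ne w\quad\Longrightarrow\quad e_1(v)\ne e_1(w)\ \text{ or }\ e_2(v)\ne e_2(w).\tag{3}$$
So the labels are distinct.

**Marks and parameters.** Let $L$ be a large integer, to be chosen in §3.3. A *seed* is a point of $P$ with another point of $P$ within distance $L^{-0.9}$. Mark $v$ if
$$\big||v-z|-L\big|\le\sqrt L\quad\text{for some seed }z.$$
The mark of $v$ is determined by the points within distance $2L$ of $v$. Put $N=L^3$, and let $T$ be the least integer with $\beta^T>L^3$.

The scheme is the rule of §2 applied to this input. We show below that the input is almost surely tame. The graph, labels and marks are isometry-equivariant, so the colouring is too. It is measurable because each $c_n(v)$ is computed from a finite part of the input.

### 3.2 Locality

Constants in this subsection may depend on $L$. Let $o$ be the point of $P$ nearest to the origin.

For an integer $k$ with $2\le k\le r/312$, let $\mathcal A(r,k)\in\mathcal F_r$ be the following event: there is no family of at most $k$ disjoint empty discs, contained in $B_r$, whose radii sum to at least $r/12$.

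**Lemma 6.** *We have*
$$\mathbb P(\mathcal A(r,k)^c)\le(3r)^{3k}\exp\big(-\pi r^2/(169k)\big).$$
*If $r>4L$, then on $\mathcal A(r,k)$ the marked, labelled graph $\Gamma(o,k-2)$ is determined by $P\cap B_r$. Its vertices $v$, and their pairs $e_1(v)$ and $e_2(v)$, lie in $B_r$.*

*Proof.* Suppose a forbidden family exists. Replace each disc, of radius $\rho$ say, by a subdisc with centre in $\mathbb Z^2$ and radius $\lfloor\rho\rfloor-1$. Discard it if this radius is not positive.

The new radii sum to at least $r/12-2k\ge r/13$. By Cauchy–Schwarz, the new discs have total area at least $\pi r^2/(169k)$. There are at most $(3r)^{3k}$ possible new families, so a union bound proves the estimate.

Now assume $\mathcal A(r,k)$. Every empty disc whose closure meets $B_{r/2}$ has radius less than $r/12$. Otherwise, shrinking it towards a point of its closure in $B_{r/2}$ would give an empty disc of radius $r/12$ inside $B_r$. In particular, every such disc lies in $B_r$.

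Call a sequence of empty discs a *chain* if the first contains the origin and the closures of consecutive discs meet. We claim that the closures of the discs in any chain of length at most $k$ lie in $B_{r/2}$.

If not, stop the chain at the first disc whose closure leaves $B_{r/2}$. Every disc of the stopped chain has closure meeting $B_{r/2}$, so all of them lie in $B_r$. The union of their closures is connected, and so contains points of every norm in $[0,r/2]$.

By the Vitali covering lemma, there is a disjoint subfamily, with radii $\rho_i$, whose closed threefold dilates cover this union. The norms of the points in the $i$-th dilate form an interval of length at most $6\rho_i$. Hence $\sum\rho_i\ge r/12$. This contradicts $\mathcal A(r,k)$ and proves the claim.

A path in $G$ from $o$ with at most $k-1$ edges gives a chain of at most $k$ discs: take $B_{|o|}$, followed by an empty disc for each edge. By the claim, these discs and their boundaries lie in $B_{r/2}$. So all such paths can be read from $P\cap B_r$, and hence so can $\Gamma(o,k-2)$.

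Each vertex of this ball lies in $B_{r/2}$ and has at least three neighbours within distance $r/6$. Its two nearest points therefore lie in $B_r$, and its label is determined by $P\cap B_r$. So is its mark, because $r/2+2L<r$. ∎

For large $r$, set
$$n=T+2+\Big\lceil\frac{3\log r}{\log\beta}\Big\rceil,\qquad A=\lceil\log r\rceil,\qquad k=(M+D)n+2D(A+4)+2.$$
Then $k=O(\log r)$. Let $E_r\in\mathcal F_r$ be the event that the following three conditions hold:

1. $\mathcal A(r,k)$ occurs;
2. $|P\cap B_r|\le r^3$;
3. for any two distinct pairs of points of $P\cap B_r$, the fractional parts of their lengths differ by more than $2^{-\lceil r^2\rceil}$.

By Lemma 6, condition 1 fails with probability at most $\exp(-cr^2/\log r)$. By the exponential Markov inequality, condition 2 fails with probability at most $\exp((e-1)\pi r^2-r^3)$.

For condition 3, two distinct pairs involve three or four points, and the second pair contains a point outside the first. With the other points fixed, the condition fails only if this point lies in a union of annuli of total area $O(r^22^{-r^2})$. The Mecke formula bounds the failure probability by $O(r^82^{-r^2})$. Altogether,
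$$\mathbb P(E_r^c)\le C\exp(-cr^2/\log r).\tag{4}$$

On $E_r$, since $(M+K)n\le k-2$, Lemma 6 gives
$$|\Gamma(o,(M+K)n)|\le r^3<\beta^{n-T-1}.$$
Thus (2) holds at $o$. Letting $r\to\infty$, we see that almost surely $o$ satisfies (2) for some $n$. Every cell has a rational point in its interior, so translation invariance shows that the input is almost surely tame.

Also on $E_r$, condition 3 and (3) show that the labels in $\Gamma(o,k-2)$ differ pairwise in their first $2\lceil r^2\rceil$ digits. By (1), for large $r$,
$$a_3=O\big((\log\log r)^\Delta\big)\le A\quad\text{on }\Gamma(o,Mn).$$
By Proposition 5, $X=c(o)$ is determined by the marked, labelled graph $\Gamma(o,k-2)$. By Lemma 6, it is therefore determined by $P\cap B_r$.

Hence $u(r)\le\mathbb P(E_r^c)$ for large $r$. Now (4) proves part (a), after increasing $C$ to cover small $r$.

### 3.3 The fifth colour

Let $W_L$ be the event that all of the following hold:

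- (i) there is a seed in $B_{L/2}$;
- (ii) no seed $z$ satisfies $\big||z|-L\big|\le2\sqrt L$;
- (iii) every empty disc meeting $B_{3L}$ has radius at most $\log L$;
- (iv) $|P\cap B_{3L}|\le L^3$.

We first check that $\mathbb P(W_L)\to1$ as $L\to\infty$. Put $\eta=L^{-0.9}$.

For (i), $B_{L/2}$ contains at least $cL^2/\eta^2$ disjoint squares of side $\eta/2$. Each contains two points with probability at least $c\eta^4$. So (i) fails with probability at most $\exp(-c'L^{0.2})$.

For (ii), seeds have intensity at most $\pi\eta^2$. So (ii) fails with probability $O(\eta^2L^{3/2})=O(L^{-0.3})$.

If (iii) fails, there is an empty disc of radius $\log L-1$ centred in $\mathbb Z^2\cap B_{4L}$. This has probability $O(L^2e^{-\pi(\log L-1)^2})$.

Finally, (iv) fails with probability $O(1/L)$ by Markov's inequality.

Since $T=O(\log L)$, we may assume that $2(KT+1)\log L\le\sqrt L$. We claim that on $W_L$, every vertex $v$ with $|v|\le\sqrt L$ has level $T$.

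Fix a seed $z\in B_{L/2}$, and let $\gamma$ be the circle of radius $L$ about $z$. By (iii), every edge with an endpoint in $B_{3L}$ has length at most $2\log L$.

Let $w$ be a vertex within distance $2\log L$ of $\gamma$. Then $\Gamma(w,KT)$ lies within distance $\sqrt L$ of $\gamma$. So all its vertices are marked, and by (iv) there are at most $L^3<\beta^T$ of them. Lemma 4 with $s=0$ and $t=T$ shows that $w\notin G_T$. Therefore no edge of $G_T$ meets $\gamma$.

By (ii), $v$ is unmarked, so $v\in G_T$. It lies inside $\gamma$, and hence so does its whole component in $G_T$. By (iv), this component has at most $N$ vertices. It is therefore a block of time $T$, which proves the claim.

On $W_L$, then, no vertex within distance $\sqrt L$ of the origin has colour 5. This includes $o$, because $|o|\le\log L$ by (iii). Thus $\mathbb P(X=5)\le\mathbb P(W_L^c)$. By Cauchy–Schwarz, the intensity of colour 5 is at most
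$$\mathbb E\big[\,|P\cap[0,1]^2|\,\mathbf 1_{W_L^c}\big]\le\sqrt{2\,\mathbb P(W_L^c)}.$$
Choosing $L$ large makes both quantities less than $\delta$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Put $\tau_0(q)=q$ and $\tau_{j+1}(q)=2^{\tau_j(q)}$. The next lemma is the standard argument behind [6, 7]. We include its proof.

**Lemma 7.** *Let $Y_1,Y_2,\dots$ be i.i.d., and let $f$ be a measurable function of $n$ variables taking at most $q$ values. Then*
$$\mathbb P\big(f(Y_1,\dots,Y_n)=f(Y_2,\dots,Y_{n+1})\big)\ge2^{-\tau_{n-1}(q)-1}.$$

*Proof.* Call a colouring $\chi$ of the increasing $n$-tuples from $\{1,\dots,m\}$ *proper* if
$$\chi(i_1,\dots,i_n)\ne\chi(i_2,\dots,i_{n+1})\quad\text{whenever }i_1<\dots<i_{n+1}.$$
We claim that a proper colouring with $q$ colours forces $m\le\tau_{n-1}(q)$. This is clear for $n=1$. For $n>1$, define
$$\chi'(i_1,\dots,i_{n-1})=\{\chi(i_1,\dots,i_{n-1},j):i_{n-1}<j\le m\}.$$
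The colour $\chi(i_1,\dots,i_n)$ belongs to $\chi'(i_1,\dots,i_{n-1})$ but not to $\chi'(i_2,\dots,i_n)$. So $\chi'$ is a proper colouring of $(n-1)$-tuples with at most $2^q$ colours, and the claim follows by induction.

Take $m=\tau_{n-1}(q)+1$ and $\chi(i_1,\dots,i_n)=f(Y_{i_1},\dots,Y_{i_n})$. Some increasing $(n+1)$-tuple must violate properness. There are at most $2^m$ such tuples, and each does so with the probability in the statement. ∎

We may assume that $g$ takes values in $\{1,\dots,q\}$. Write $p=\mathbb P(X\ne g(P\cap B_r))$. For large $r$, put
$$k=\lfloor\tfrac14\log^*r\rfloor,\qquad s=r/k,\qquad z_i=(is,0).$$
Divide the plane into strips, each containing a box:
$$U_i=[is-\tfrac s2,\,is+\tfrac s2)\times\mathbb R,\qquad Q_i=[is-\tfrac s2,\,is+\tfrac s2)\times[-s,s].$$

Let $\Lambda$ be the event that, for every $i$ with $-k\le i\le k+1$, the box $Q_i$ contains exactly one point $v_i$ of $P$, and $|v_i-z_i|<1$. Then
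$$\mathbb P(\Lambda)=(\pi e^{-2s^2})^{2k+2}\ge\exp\big(-4(k+1)r^2/k^2\big).$$
Conditionally on $\Lambda$, the recentred configurations $Y_i=(P\cap U_i)-z_i$, for $-k\le i\le k+1$, are i.i.d.

On $\Lambda$, the points $z_0$ and $z_1$ lie in the cells of $v_0$ and $v_1$ respectively. The closed disc with diameter $v_0v_1$ lies in $Q_0\cup Q_1$, so it contains no other point of $P$. Hence these two cells are adjacent and have different colours.

Let $g_j=g((P-z_j)\cap B_r)$ for $j=0,1$. By translation equivariance, $g_j$ differs from the colour at $z_j$ with probability $p$. On $\Lambda\cap\{g_0=g_1\}$, at least one of these two errors occurs.

Since $r=ks$, there is a single measurable function $f$ such that
$$g_0=f(Y_{-k},\dots,Y_k),\qquad g_1=f(Y_{-k+1},\dots,Y_{k+1}).$$
Lemma 7, applied conditionally on $\Lambda$, gives
$$2p\ge\exp\big(-4(k+1)r^2/k^2\big)\,2^{-\tau_{2k}(q)-1}.$$
For large $r$ we have $\log^*\tau_{2k}(q)=2k+\log^*q<\log^*r$, so $\tau_{2k}(q)<r$. Therefore
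$$p\ge\exp\big(-(16+o(1))\,r^2/\log^*r\big),$$
where the $o(1)$ term does not depend on the scheme or on $g$. ∎

## 5. Proof of Theorem 3

A Poisson process in the hyperbolic plane is also almost surely generic; see [10] for the basic properties of its Voronoi tiling. Define labels as in §3.1 using hyperbolic distance. Mark no vertices, and take $T=0$ and $N=1$. Then $M$ is an absolute constant. It remains to prove that the input is almost surely tame when $\lambda$ is large.

Fix $\varepsilon\in(0,1)$ with $e^{2\varepsilon(M+K)}<\beta$. Fix a base point $0$, and let $o$ be the Poisson point nearest to it. We will show that, for large $\lambda$,
$$\mathbb P\big(\Gamma(o,m)\not\subseteq B(0,\varepsilon m)\big)\to0\qquad(m\to\infty).\tag{5}$$

This suffices. The disc $B(0,\varepsilon m)$ has area at most $\pi e^{\varepsilon m}$. So (5) and Markov's inequality give $|\Gamma(o,m)|\le e^{2\varepsilon m}$ with probability tending to 1. Taking $m=(M+K)n$ shows that almost surely $o$ satisfies (2) for some $n$. Applying this at a countable dense set of base points gives tameness.

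To prove (5), note that by comparing areas there is an absolute integer $d$ with the following property. For every $\eta\le1$, a closed disc of radius $3\eta$ contains at most $d$ points of any $\eta$-separated set. Put $\eta=\varepsilon/(15d)$, and fix a maximal $\eta$-separated set $Z$ containing $0$.

Suppose $o=v_0,\dots,v_j$ is a path in $G$ with $j\le m$ and $\operatorname{dist}(0,v_j)\ge\varepsilon m$. Form a curve as follows. Go along the geodesic from $0$ to $v_0$. Then, for each $i$, go from $v_{i-1}$ to $v_i$ along two radii of an empty disc having both points on its boundary. If a point $x$ of this curve is at distance at least $2\eta$ from every $v_i$, then $B(x,2\eta)$ is empty.

Sample the curve at spacing at most $\eta$, replace each sample by a nearest point of $Z$, and erase loops. This gives distinct points $0=z_0,z_1,\dots,z_h$ of $Z$. Each is within $\eta$ of the curve, consecutive ones are within $3\eta$ of each other, and $z_h$ is within $\eta$ of $v_j$. Thus $3\eta h+\eta\ge\varepsilon m$, which gives $h\ge4dm$.

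At most $d(m+1)\le2dm$ of these points lie within $3\eta$ of some $v_i$. So at least $2dm$ of the disjoint discs $B(z_i,\eta/2)$, for $1\le i\le4dm$, are empty.

Let $\alpha>0$ be the area of one such disc. A union bound over the sequence $z_1,\dots,z_{4dm}$ and over the choice of empty discs bounds the probability in (5) by
$$(2d)^{4dm}e^{-2dm\lambda\alpha}.$$
This tends to 0 when $\lambda\alpha>2\log(2d)$. ∎
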